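\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathrsfs,float,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\p}{\operatorname{p}}
\newcommand{\g}{\operatorname{g}}
\newcommand{\qQ}{\operatorname{q_{\QQ}}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Clt}[1]{\operatorname{Cl}(#1)_{\mathrm t}}
\newcommand{\Frac}{\operatorname{Frac}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{sproposition}[subsubsection]{Proposition}
\newtheorem{scorollary}[subsubsection]{Corollary}
\theoremstyle{definition}
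\newtheorem{example}[subsection]{Example}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}
\title{Vector fields and nonrational $\QQ$-Fano threefolds\\ of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem on the rationality of
$\QQ$-Fano threefolds of Fano index $5$, $6$ and $7$.
\end{abstract}

\maketitle

\section{Introduction}
By a \emph{$\QQ$-Fano threefold} we mean a complex Fano threefold $X$ of Picard
rank one whose singularities are terminal and $\QQ$-factorial. Let $A_X$ be an
ample Weil divisor that generates $\Cl(X)$ modulo torsion. The \emph{index}
$\qQ(X)$ is defined by $-K_X\qq\qQ(X)A_X$. We write $\B(X)$ for the list of
indices in the basket of $X$ and put
\[
\g(X):=h^0(X,-K_X)-2,\qquad \p_n(X):=\max\{h^0(X,D)\mid D\qq nA_X\}.
\]
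Our starting point is the following known result.

\begin{theorem}[{\cite{P22}, \cite[Theorems~1.1 and~1.2]{P24}}]
\label{thm:old}
Let $X$ be a nonrational $\QQ$-Fano threefold of index $q\ge2$. Then $q\le7$ and
$\p_1(X)\le3$. Moreover,
\begin{enumerate}
\item if $q\ge4$, then $\p_1(X)\le1$;
\item if $q=5$ and $\p_2(X)\ge2$, then $\B(X)=(2^2,3,4)$;
\item if $q\ge6$, then $\p_2(X)\le1$ and $\p_3(X)\le1$.
\end{enumerate}
\end{theorem}

\begin{example}
We say that a $\QQ$-Fano threefold is \emph{of type $X_{10}$} if it is isomorphic
to a hypersurface of degree $10$ in $\PP(1,2,3,4,5)$. The general such
hypersurface is $\QQ$-Fano of index $5$, with $A_X^3=1/12$ and basket
$(2^2,3,4)$. Okada \cite{Ok} proved that the very general one is not stably
rational.
\end{example}

We give a new proof of the main theorem of \cite{P25}.

\begin{theorem}[Prokhorov]
\label{thm:main}
The following holds for every $\QQ$-Fano threefold $X$.
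\begin{enumerate}
\item\label{m6}
If $X$ has index $6$, it is rational.
\item\label{m7}
If $X$ is nonrational of index $7$, then $\p_1(X)=0$ and $X$ is birational to a
$\QQ$-Fano threefold of type $X_{10}$.
\item\label{m5}
A nonrational $X$ of index $5$ is of type $X_{10}$ under any one of the conditions
\[
\textup{(a)}\ \B(X)=(2^2,3,4);\qquad
\textup{(b)}\ A_X^3=1/12,\ \g(X)\ge5;\qquad
\textup{(c)}\ \p_2(X)\ge2.
\]
\item\label{mn}
Suppose that $X$ is of type $X_{10}$, that its non-Gorenstein points are cyclic
quotient singularities, and that it has at most two other singular points, each
a node or a cusp. Then $X$ is nonrational.
\end{enumerate}
\end{theorem}

The main simplification comes from the fact that a nonrational $\QQ$-Fano
threefold has no nonzero vector fields. This forces the generators of low degree
in its graded ring to be algebraically independent, and gives~\ref{m5} without
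any birational transformation. For~\ref{m6} and~\ref{m7} we run one Sarkisov link
and solve one congruence, the same in all cases. The vector field argument then
removes the solutions with $2$-torsion, and the links from threefolds with torsion
studied in \cite[\S5]{P25} are not needed. For~\ref{mn} we read the discriminant
off the equation and blow up only the base surface. This replaces the local
classification of $\QQ$-conic bundles and of the links between them.

Several ingredients are borrowed. The link is that of \cite{Al}, \cite{P10},
\cite{P22}. The linear systems to which we apply it, and the use of multiple
fibers, are as in \cite{P25}. The reduction of~\ref{mn} to Shokurov's theorem for a
curve in $|-2K|$ on a weak del Pezzo surface follows \cite{CPS} and \cite{P25}.
Recovering a hypersurface from independent sections by comparing Hilbert series is
an idea of Jiang \cite{Ji}. Like \cite{P25}, we rely on Theorem~\ref{thm:old} and
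on earlier computer-generated lists of numerical invariants. No result proved in
\cite{P25} is used.

Section~\ref{s:pre} recalls these lists. Sections~\ref{s:cb}, \ref{s:sl}
and~\ref{s:vf} set up the three tools. Assertions~\ref{m5} and~\ref{mn} are proved
in Section~\ref{s:5}, and assertions~\ref{m6} and~\ref{m7} in Section~\ref{s:67}.

\section{Preliminaries}
\label{s:pre}
\subsection{Notation}
The torsion subgroup of $\Cl(X)$ is denoted by $\Clt X$. When it vanishes, we put
\[
A:=A_X,\qquad R_k:=H^0(X,kA),\qquad h(k):=\dim R_k,\qquad R:=\bigoplus R_k.
\]
Then $X=\operatorname{Proj}R$, the ring $R$ is factorial, and its homogeneous
primes correspond to the prime divisors of $X$. If $h(k)>0$, then $M_k$ is a
general member of $|kA|$.

\subsection{Singularities}
\label{ss:sing}
A \emph{node} and a \emph{cusp} are the threefold germs $xy+z^2+w^j=0$ with $j=2$
and $j=3$, respectively. A cusp is analytically factorial. At a terminal point the
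canonical class generates the group of local $\QQ$-Cartier classes
\cite[Lemma~5.1]{Ka88}. If $r\ge5$ occurs exactly once in $\B(X)$, then the point
of index $r$ is a cyclic quotient singularity \cite{Re}, and its only extremal
blowup has discrepancy $1/r$ \cite{Ka96}.

\subsection{Numerical invariants}
The first statement is an extract from the list of Hilbert series allowed by the
Riemann--Roch formula.

\begin{sproposition}[\cite{BS}, \cite{GRD}]
\label{prop:num}
Let $X$ be a $\QQ$-Fano threefold of index $q$ with $\Clt X=0$.
\begin{enumerate}
\item If $q=5$, $A^3=1/12$ and $\g(X)\ge5$, then $\B(X)=(2^2,3,4)$.
\item If $q\in\{6,7\}$ and $h(3)\le1$, then $X$ appears in Table~\textup{\ref{tab:1}}.
\end{enumerate}
\end{sproposition}

\begin{table}[H]
\begin{tabular}{|c|c|l|cccccc|c|}
\hline
&$q$&$\B(X)$&$h(1)$&$h(2)$&$h(3)$&$h(4)$&$h(5)$&$h(6)$&\cite{GRD}\\\hline
$1^o$&6&$(5,17)$&1&1&1&1&2&&41465\\
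$2^o$&6&$(7,11)$&0&1&1&2&2&&41461\\
$3^o$&6&$(5,11)$&1&1&1&1&2&&41464\\\hline
$4^o$&7&$(2,3,13)$&1&1&1&1&1&2&41478\\
$5^o$&7&$(2,6,10)$&1&1&1&2&3&5&41479\\
$6^o$&7&$(3,8,9)$&0&0&1&1&2&2&41472\\
$7^o$&7&$(2^3,5,8)$&0&1&1&2&3&4&41475\\
$8^o$&7&$(2^3,3,4,5)$&0&1&1&2&2&3&41474\\\hline
\end{tabular}
\caption{Numerical types of index $6$ and $7$ with $h(3)\le1$}
\label{tab:1}
\end{table}

\begin{sproposition}[{\cite[Propositions~3.1--3.4]{P24}}]
\label{prop:tor}
Let $X$ be a $\QQ$-Fano threefold of index $q$ with $N:=|\Clt X|>1$.
\begin{enumerate}
\item\label{t1}
If $q\ge6$, then $\p_3(X)\ge2$. If $q=5$, then conditions \textup{(a)} and
\textup{(b)} of Theorem~\textup{\ref{thm:main}} both fail.
\item\label{t2}
If $X$ is nonrational, $q\in\{3,4\}$ and $N\ge3$, then $q=N=3$, $\p_1(X)\le1$ and
$\p_2(X)\le2$.
\end{enumerate}
\end{sproposition}

Here \ref{t1} is read from the table in \cite[3.1]{P24}. In~\ref{t2} we have
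$q=N=3$ by \cite[3.4]{P24}. Then some point has index divisible by $3$, so $K_X$ is
not divisible by $3$ in $\Cl(X)$. This leaves the first three rows of
\cite[3.2]{P24}, and the first of them is rational by \cite[3.3]{P24}.

\section{Conic bundles}
\label{s:cb}
\subsection{Residues}
\label{ss:res}
Let $T$ be a smooth projective rational surface and $Q$ a smooth conic over
$\CC(T)$. Along each irreducible curve $C\subset T$ the Brauer class of $Q$ has a
residue in $\CC(C)^*/\CC(C)^{*2}$. Where the discriminant of a model of $Q$
vanishes simply, the residue defines the double cover that separates the two lines
of the fiber. We call $C$ \emph{ramified} if its residue is nontrivial. We call a
local branch of $C$ \emph{odd} if the residue has odd order on it. We use the
following facts (\cite[\S3]{AM}, \cite[\S5]{Sa}; see also \cite[\S3]{P18}).
\begin{enumerate}
\item\label{r1}
The number of odd branches through any point of $T$ is even. In particular, a
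ramified smooth rational curve meets the other ramified curves in at least two
points, because it has at least two odd branches.
\item\label{r2}
Suppose that the union $D$ of all ramified curves is nodal and that each node is
\emph{odd}, that is, has two odd branches. Then $Q$ is the generic fiber of a
standard conic bundle over $T$ with discriminant curve $D$.
\end{enumerate}

\begin{theorem}[Shokurov]
\label{thm:sh}
Let $V\to T$ be a standard conic bundle whose discriminant curve $D$ is connected
of arithmetic genus $\ge5$. Suppose that the canonical system embeds the stable
model $\Gamma$ of $D$ as an intersection of quadrics. Then $V$ is nonrational.
\end{theorem}

\begin{proof}
This assembles results of \cite{Sh}; see \cite[\S2]{CPS} for a summary. The
intermediate Jacobian of $V$ is the Prym variety of an admissible double cover of
$D$ \cite{Be}, hence of $\Gamma$ \cite[3.16, 3.17]{Sh}. In any splitting
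$\Gamma=\Gamma_1\cup\Gamma_2$ the two parts meet in an even number of points. This
number is not $2$, since by the residue theorem $|\omega_\Gamma|$ would not
separate those two points. So \cite[Main Theorem]{Sh} applies: the Prym variety is
not a sum of Jacobians unless $\Gamma$ is hyperelliptic, trigonal, quasi-trigonal
or a plane quintic. None of these curves is canonically embedded as an
intersection of quadrics. We conclude by \cite[Corollary~3.26]{CG}.
\end{proof}

The next lemma extends an analysis made for nodes in \cite[\S3]{CPS}.

\begin{lemma}
\label{lem:loc}
Suppose that over a neighborhood $U$ of $o\in T$ the conic $Q$ has a model
\[
Y=\{w^2=az_1^2+bz_1z_0+cz_0^2\}\subset U\times\PP^2,
\]
where $a$ is a unit or a local coordinate at $o$. Suppose that $Y$ has $\nu\le2$
singular points, all of them nodes or cusps lying over $o$. Put $\delta:=b^2-4ac$
and assume $\delta(o)=0$. Then the curve $\Delta=\{\delta=0\}$ has type
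$\mathrm A_k$ at $o$, with $0\le k\le2\nu+1$. If $k=2\nu+1$, both of its branches
are odd.
\end{lemma}

\begin{proof}
If $a(o)\ne0$, completing the square shows that either $k=0$, or $\nu=1$ and
$k\le2$. Let $a(o)=0$, so that $b(o)=0$. If $c(o)\ne0$, then $\Delta$ is smooth.
So let $c(o)=0$. The functions $a,b,c$ have no common factor, since the
singularities of $Y$ are isolated.

The surface $Z=Y\cap\{w=0\}$ contains the reduced fiber $\ell\simeq\PP^1$ over $o$.
It has $\nu$ singular points, of type $\mathrm A_1$ at the nodes of $Y$ and
$\mathrm A_2$ at the cusps. By adjunction $K_Z\cdot\ell=0$. Hence the Stein
factorization of $Z\to U$ contracts $\ell$ to a Du Val point of the double cover
$v^2=\delta$. Deleting the vertex $\ell$ from the Dynkin diagram of this point
leaves $\nu\le2$ chains with at most two vertices each. So the diagram is
$\mathrm A_k$ with $k\le2\nu+1$, and $\Delta$ has the same type.

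If $k=2\nu+1$, then $Y$ has no nodes, so it is analytically locally factorial.
Suppose that some branch is not odd. Over a small ball its preimage splits as
$Y_1\cup Y_2$, each part swept out by lines. The Cartier divisor $Y_1$ has degree
$0$ on a general fiber, hence on $\ell$, hence on every line in a nearby fiber.
But $Y_1$ meets the general line of $Y_2$ without containing it, a contradiction.
\end{proof}

\begin{scorollary}
\label{cor:loc}
After at most $\nu$ blowups of double points over $o$, the proper transform of
$\Delta$ is smooth or has an odd node over $o$. The exceptional curves are
unramified.
\end{scorollary}

\begin{proof}
For $k\ge2$ a blowup turns $\mathrm A_k$ into $\mathrm A_{k-2}$. The exceptional
curve meets the proper transform in one point, so it is unramified
by~\ref{ss:res}\ref{r1}. If we reach a node that is not odd, then neither branch
is odd, and we blow it up too. The new curve has no odd branch, so it is
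unramified. The number of blowups is at most $\lceil k/2\rceil\le\nu$ if
$k\le2\nu$, and equals $\nu$ if $k=2\nu+1$.
\end{proof}

\section{The Sarkisov link}
\label{s:sl}
\subsection{Construction}
We recall the link of \cite{Al} in the form given in \cite[\S4]{P10} and
\cite[\S4]{P22}. Let $X$ be a nonrational $\QQ$-Fano threefold of index $q$ with
$\Clt X=0$. Let $\MMM=|nA|$, where $0<n<q$, be nonempty and without fixed
components. Suppose that $X$ has a point of index $r_0$ and that
$qt\equiv n\bmod r_0$ with $0<t<r_0$. Then there is a diagram
\[
X\overset{f}{\longleftarrow}\tilde X\dashrightarrow\bar X
\overset{\bar f}{\longrightarrow}\hat X,
\]
where $f$ is an extremal blowup with exceptional divisor $E$, the middle map is an
isomorphism in codimension one, and $\bar f$ is an extremal Mori contraction of a
terminal $\QQ$-factorial threefold. We mark proper transforms by the corresponding
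accents. One has
\[
K_{\tilde X}\qq f^*K_X+\alpha E,\qquad
\tilde\MMM\qq f^*\MMM-\beta E,\qquad \beta\ge t\alpha>0.
\]

Define a surjection $\varphi$ from $\Cl(\tilde X)=\Cl(\bar X)\simeq\ZZ^2$ to $\ZZ$,
nonnegative on effective classes, as follows. If $\bar f$ is birational, then
$\hat X$ is a $\QQ$-Fano threefold, and $\varphi$ is the push-forward to
$\Cl(\hat X)$ modulo torsion. Otherwise $\varphi$ is the restriction to the
generic fiber of $\bar f$. Put
\[
\hat q:=\varphi(-K_{\tilde X}),\qquad e:=\varphi(E),\qquad s:=\varphi(\tilde\MMM).
\]
Then $e>0$. In the birational case $\hat q=\qQ(\hat X)$, $s\ge1$ and
$\p_s(\hat X)\ge h(n)\ge2$. In the other case $\hat q=1$, because $X$ is
nonrational. For all this see \cite[\S4]{P22}.

\subsection{Numerical relations}
Let $r$ be the index of $X$ at the general point of $f(E)$, so that $r=1$ or
$r\in\B(X)$. Put $m:=r\alpha e$. This is a positive multiple of $e$. We have
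\[
\kappa:=\varphi(f^*A)=(\hat q+m/r)/q.
\]
The divisor $rf^*A$ is integral. The class $-nK_{\tilde X}-q\tilde\MMM$ has trivial
push-forward, so it is an integral multiple of $E$, namely $(q\beta-n\alpha)E$.
Therefore
\begin{equation}
\label{eq:main}
r\hat q+m\equiv0\bmod q,\qquad
(qt-n)\,m\le r\,(n\hat q-qs),\qquad
e\mid n\hat q-qs.
\end{equation}
In particular $n\hat q>qs$. So $\bar f$ is a fibration exactly when $\hat q=1$, and
then $s=0$. For an effective divisor $G\sim kA$ we have
\begin{equation}
\label{eq:kappa}
0\le\varphi(\tilde G)\le k\kappa.
\end{equation}
The group $\Cl(\tilde X)$ has a basis consisting of $E$ and a lift of $A$. Since
$\varphi$ is onto, it follows that
\begin{equation}
\label{eq:ker}
\ker\varphi=\ZZ L,\qquad\text{where}\quad f_*L\sim eA.
\end{equation}
If $\bar f$ contracts a divisor $\bar F$, then $\bar F\sim NL$ with
$N=|\Clt{\hat X}|$. So its transform $F$ on $X$ satisfies
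\begin{equation}
\label{eq:F}
F\sim NeA.
\end{equation}

\section{$\QQ$-Fano threefolds with vector fields}
\label{s:vf}
The first lemma is classical.

\begin{lemma}
\label{lem:vf}
Let $X^\circ$ be the smooth locus of a $\QQ$-Fano threefold $X$. If
$\Omega^2_{X^\circ}(-K_X)$ has a nonzero section, then $X$ is rational.
\end{lemma}

\begin{proof}
This sheaf is the tangent bundle of $X^\circ$. A vector field on $X^\circ$ extends
to $X$ by normality, so the linear algebraic group $\operatorname{Aut}(X)$ has
positive dimension. Then $X$ is birational to $\PP^1\times S$ for some surface $S$
\cite{Ma}. Since $X$ is rationally connected, so is $S$. Hence $S$ is rational.
\end{proof}

The second lemma will show that the $2$-forms we construct are nonzero.

\begin{lemma}
\label{lem:ind}
Suppose that $\Clt X=0$, $k\in\{1,2\}$ and $h(k)=1$. Then any prime elements
$x\in R_k$, $y\in R_{k+1}$, $z\in R_{k+2}$ are algebraically independent.
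\end{lemma}

\begin{proof}
Otherwise there is an irreducible weighted homogeneous relation $p(x,y,z)=0$. Up to
a nonzero constant, $p(x,y,0)$ is a product of factors $x$, $y$ and
$y^k-\lambda x^{k+1}$, all nonzero in $R$. The prime $z$ divides this product, so
it divides some $y^k-\lambda x^{k+1}$. For $k=1$ the degree of $z$ is too large.
For $k=2$ the quotient lies in $R_2=\CC x$, so $x$ divides $y$, a contradiction.
\end{proof}

\section{Nonrational $\QQ$-Fano threefolds of index $5$}
\label{s:5}
\begin{proposition}
\label{prop:5}
Under the hypotheses of Theorem~\textup{\ref{thm:main}}\ref{m5}, the threefold $X$
is of type $X_{10}$ and $\Clt X=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:old} and Propositions~\ref{prop:tor} and~\ref{prop:num}, each
of (a), (b), (c) gives $\Clt X=0$ and $\B(X)=(2^2,3,4)$. The index and the basket
determine the Hilbert series, by Riemann--Roch and the equality $\chi(X,-A)=0$. So
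it is the series of a general hypersurface of degree~$10$:
\[
H_R(\tau)=\frac{1+\tau^5}{(1-\tau)(1-\tau^2)(1-\tau^3)(1-\tau^4)}
=1+\tau+2\tau^2+3\tau^3+5\tau^4+7\tau^5+\cdots.
\]
Counting monomials, we can choose for $k=1,\dots,5$ an element $x_k\in R_k$ that is
not a polynomial in the previous ones. The elements $x_1,x_2,x_3$ are prime, and
the monomials in them span $R_1$, $R_2$ and $R_3$. By Lemma~\ref{lem:ind} they are
algebraically independent.

We claim that $x_1,\dots,x_4$ are algebraically independent. Let
$V\subset\operatorname{Spec}R$ be the $\CC^*$-bundle over $X^\circ$; its complement
has codimension at least $2$. Let $\varepsilon$ be the Euler vector field on $V$,
and put
\[
\eta:=dx_1\wedge dx_2\wedge dx_3\ne0.
\]
The contraction $\iota_\varepsilon\eta$ descends to a section of
$\Omega^2_{X^\circ}(6A)$. It is nonzero, because $d\iota_\varepsilon\eta=6\eta$.
Suppose that $\eta$ vanishes along a prime divisor. This divisor is
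$\CC^*$-invariant, so it has an equation $u\in R_k$ with $k\ge1$. Then
$x_1^{k-1}u^{-1}\iota_\varepsilon\eta$ is a nonzero section of
$\Omega^2_{X^\circ}(5A)$, contrary to Lemma~\ref{lem:vf}. Thus $\eta$ has no zeros
in codimension one.

If $x_4$ is algebraic over $\CC(x_1,x_2,x_3)$, then
\[
dx_4=g_1\,dx_1+g_2\,dx_2+g_3\,dx_3
\]
for unique rational functions $g_i$, homogeneous of degree $4-i$. They are regular
wherever $\eta\ne0$. Hence $g_i\in R_{4-i}\subset\CC[x_1,x_2,x_3]$. Contracting
with $\varepsilon$ gives $4x_4=g_1x_1+2g_2x_2+3g_3x_3$, contrary to the choice of
$x_4$. This proves the claim.

So $P:=\CC[x_1,\dots,x_4]$ is a polynomial ring, and $H_R=(1+\tau^5)H_P$. Suppose
that $x_5=u/v$ with coprime homogeneous $u,v\in P$. Then $\deg v\ge1$, and $P[x_5]$
is defined by the single relation $vx_5=u$, of degree $d\ge6$. Since $X$ is
nonrational, some homogeneous $y\in R$ lies outside $\Frac P$. The inclusion
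$P[x_5]\oplus yP[x_5]\subset R$ gives
\[
(1+\tau^{\deg y})\,\frac{1-\tau^d}{1-\tau^5}\le1+\tau^5\qquad\text{for }0<\tau<1.
\]
Letting $\tau\to1$ we get $d\le5$, a contradiction. Hence $x_5\notin\Frac P$. Then
$P\oplus x_5P$ has the same Hilbert series as $R$, so it equals $R$. Thus $R$ is
generated by $x_1,\dots,x_5$, with one relation of degree~$10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\ref{mn}}
\emph{The equation.}
We have $-K_X=\OOO_X(5)$. So, by~\ref{ss:sing}, a point of $X$ with isotropy group
of order $r$ has index $r$, and $r$ is prime to $5$. Hence the equation of $X$
contains $x_5^2$. The hypothesis on the non-Gorenstein points says that the affine
cone is smooth over all points with nontrivial isotropy. At $(0:0:0:1:0)$ this
gives the monomial $x_2x_4^2$. In suitable coordinates the equation is therefore
\[
x_5^2=x_2x_4^2+bx_4+c,\qquad b,c\in\CC[x_1,x_2,x_3],\quad\deg b=6,\quad\deg c=10.
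\]
So $X$ is birational to a conic $Q$ over the function field of $S:=\PP(1,2,3)$,
which is a Du Val del Pezzo surface of degree $6$. Put
\[
\delta:=b^2-4x_2c,\qquad \Delta:=\{\delta=0\}\in|-2K_S|.
\]
The Brauer class of $Q$ is the symbol $(x_2/x_1^2,\ \delta/x_1^{12})$.

The singular points of $S$ are $o_2=(0:1:0)$ and $o_3=(0:0:1)$. We have
$o_2\notin\Delta$, since a double root $x_4$ over $o_2$ would give a singular point
of the cone with isotropy of order $2$. Smoothness of the cone over
$(0:0:1:0:0)$ means that $b$ contains $x_3^2$ or $c$ contains $x_1x_3^3$. In the
first case $o_3\notin\Delta$.

\smallskip
\emph{The base.}
Locally over the smooth part of $S$, the threefold $X$ is the chart $z_0\ne0$ of a
model $Y$ as in Lemma~\ref{lem:loc}, with $a=x_2$. This model is smooth along
$z_0=0$. Let $T$ be obtained from the minimal resolution of $S$ by the blowups of
Corollary~\ref{cor:loc}. There are at most two of them, so $K_T^2\ge4$. Pull
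$\Delta$ back to the minimal resolution, and let $D$ be the proper transform of
this pull-back on $T$. Then $D\in|-2K_T|$.

We claim that $D$ is nodal, that its nodes are odd, and that it contains every
ramified curve. It remains to check this over $o_2$ and $o_3$. If $o_i\notin\Delta$,
the chain of curves over $o_i$ is unramified by~\ref{ss:res}\ref{r1}. Let
$o_3\in\Delta$. In the chart $x_3=1$ the surface $S$ is given by $uv=y^3$, where
$u=x_1^3$, $v=x_2^3$, $y=x_1x_2$, and
\[
\delta\equiv\lambda y+\mu v\bmod(u,v,y)^2,\qquad\lambda\ne0.
\]
So over $o_3$ the curve $D$ is a reduced nodal chain: a branch of $\Delta$, the two
exceptional curves $E_1$ and $E_2$, and another branch of $\Delta$. Say $(u,v,y)$
vanish to orders $(1,2,1)$ along $E_1$. The symbol equals $(y/u,\ \delta/u^4)$, so
its residue along $E_1$ is the coordinate $y/u$ on $E_1$. Thus $E_1$ is ramified.
By~\ref{ss:res}\ref{r1}, applied to $E_1$ and then to $E_2$, all three nodes are
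odd. This proves the claim.

Next, $-K_T$ is nef. Indeed, an irreducible curve $C$ with $K_T\cdot C>0$ lies in
$D$ and in every member of $|-K_T|$. It is not exceptional over $S$, since the
exceptional curves have self-intersection at least $-2$. The blown-up points define
a subscheme of length at most $2$ in the anticanonical model $S\subset\PP^6$. The
image of $C$ lies in every hyperplane through this subscheme, so it is a line. The
only line on $S$ is $\{x_1=0\}$. It passes through $o_2$, so it is not contained
in $\Delta$, a contradiction.

\smallskip
\emph{The discriminant curve.}
Thus $T$ is a weak del Pezzo surface of degree at least $4$. We have
$H^1(T,jK_T)=0$ for all $j\in\ZZ$, and the anticanonical ring of $T$ is generated
in degree one with quadratic relations \cite[Theorem~4.4]{HW}. Since
$\omega_D=\OOO_D(-K_T)$, the ring $\bigoplus_{j\ge0}H^0(D,\omega_D^j)$ is the
quotient of that ring by one quadric. Hence $D$ is connected of genus
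$K_T^2+1\ge5$, and its stable model is canonically embedded as an intersection of
quadrics.

Finally, every component of $D$ is ramified. If $D$ is singular, each component
contains an odd node. If $D$ is smooth, its residue is the nonconstant function
$x_2/x_1^2$, whose degree is at most $\Delta\cdot\OOO_S(2)=4$. This function is not
a square, because $D$ is not hyperelliptic. By~\ref{ss:res}\ref{r2} and
Theorem~\ref{thm:sh}, the threefold $X$ is nonrational.\qed

\section{$\QQ$-Fano threefolds of index $6$ and $7$}
\label{s:67}
Let $X$ be a nonrational $\QQ$-Fano threefold of index $q\in\{6,7\}$. By
Theorem~\ref{thm:old} and Propositions~\ref{prop:tor} and~\ref{prop:num}, we have
$\Clt X=0$ and $X$ appears in Table~\ref{tab:1}. Apply Section~\ref{s:sl} with $n$,
$r_0$, $t$ as in Table~\ref{tab:2}. The system $|nA|$ has no fixed part: one in
$|jA|$, $j>0$, would require $h(j)>0$ and $h(n-j)=h(n)$, which Table~\ref{tab:1}
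rules out.

By Theorem~\ref{thm:old} we have $\hat q\le7$. Moreover, $s\ge1$ if $\hat q\ge2$,
$s\ge2$ if $\hat q\ge4$, and $s\ge4$ if $\hat q\ge6$. This gives the following
upper bounds for $n\hat q-qs$:
\[
\begin{array}{c|rrrrrrr}
\hat q&1&2&3&4&5&6&7\\\hline
(q,n)=(6,5)&5&4&9&8&13&6&11\\
(q,n)=(7,6)&6&5&11&10&16&8&14\\
(q,n)=(7,4)&4&1&5&2&6&-4&0
\end{array}
\]
The inequality in~\eqref{eq:main} now forces $m\le4$. So $m$ is the least positive
residue of $-r\hat q$ modulo $q$. Substituting it into the inequality leaves the
triples listed in Table~\ref{tab:2}. Recall from~\ref{ss:sing} that $e=m$ whenever
$r\ge5$.

\begin{table}[H]
\begin{tabular}{|c|ccc|c|l|}
\hline
&$n$&$r_0$&$t$&$qt-n$&$(r,\hat q,m)$\\\hline
$1^o$&5&17&15&85&$(17,1,1)$, $(17,7,1)$\\
$2^o$&5&11&10&55&$(11,1,1)$, $(7,5,1)$, $(11,7,1)$\\
$3^o$&5&11&10&55&$(11,1,1)$, $(5,7,1)$, $(11,7,1)$\\\hline
$4^o$&6&13&12&78&$(13,1,1)$\\
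$5^o$&6&10&8&50&$(10,2,1)$, $(10,4,2)$\\
$6^o$&6&9&6&36&$(9,3,1)$, $(8,5,2)$, $(9,5,4)$, $(8,6,1)$, $(9,6,2)$\\
$7^o$&4&8&4&24&$(8,5,2)$\\
$8^o$&4&5&2&10&$(5,1,2)$, $(2,3,1)$, $(4,3,2)$, $(5,4,1)$, $(4,5,1)$, $(5,5,3)$\\
\hline
\end{tabular}
\caption{Numerical possibilities for the link}
\label{tab:2}
\end{table}

\begin{lemma}
\label{lem:ge5}
We have $\hat q\ge5$.
\end{lemma}

\begin{proof}
We exclude the triples with $\hat q\le4$.

\smallskip
\emph{The triple $(10,2,1)$.}
Here $s=1$, so $\p_1(\hat X)\ge h(6)=5$, contrary to Theorem~\ref{thm:old}.

\smallskip
\emph{The triples $(10,4,2)$ and $(5,1,2)$.}
Here $e=2$, and $\kappa=3/5$ and $1/5$, respectively. By~\eqref{eq:kappa} the
divisor $\tilde M_1$, respectively $\tilde M_3$, lies in $\ker\varphi$.
By~\eqref{eq:ker} this makes $e$ odd, a contradiction.

\smallskip
\emph{The triples $(r,1,1)$ in $1^o$--$4^o$.}
Here $\bar f$ is a fibration, $e=1$, $n\in\{5,6\}$ and $h(n)=2$. The classes of
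vertical divisors form the group $\ZZ L$, and $\bar\MMM=|nL|$ is a pencil.

Suppose that $\hat X$ is a surface. Then it is a del Pezzo surface with Du Val
points of type $\mathrm A$ \cite[Theorem~1.2.7]{MP08}. Outside finitely many fibers
$\bar f$ is a standard conic bundle, so $\bar f^*$ identifies $\Cl(\hat X)$ with
$\ZZ L$. There are four such surfaces, and on each of them the ample generator is
effective and its fifth multiple has at least five independent sections
\cite[\S2.4]{P24}. This contradicts $h(n)=2$.

So $\hat X=\PP^1$, the fibers are irreducible, and their class is $nL$. Since
$2\kappa<1$, the prime divisor $\bar M_1$, or $\bar M_2$ in case $2^o$, supports a
fiber. In case $2^o$ this is impossible, because $2\nmid5$. In the other cases that
fiber has multiplicity $n\in\{5,6\}$. By \cite[Theorem~1.1]{MP09} the generic fiber
is then a del Pezzo surface of degree $n$. Over $\CC(\PP^1)$ such a surface has a
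point and so is rational \cite[Theorem~29.4]{Man}. Hence $X$ is rational, a
contradiction.

\smallskip
\emph{The triple $(9,3,1)$ in $6^o$ and the triples $(2,3,1)$, $(4,3,2)$, $(5,4,1)$
in $8^o$.}
In case $6^o$ we have $\kappa=4/9$. In case $8^o$ we have $\kappa\le3/5$ and
$s=\hat q-2$. In all four cases $e=1$; for $(4,3,2)$ this holds because $e$ divides
both $m=2$ and $n\hat q-qs=5$. By~\eqref{eq:F} we get $F\sim NA$, where
$N=|\Clt{\hat X}|$. Since $h(1)=0$, we have $N\ge2$.

Suppose that $N\ge3$. By Proposition~\ref{prop:tor}\ref{t2} we have $\hat q=N=3$,
$\p_1(\hat X)\le1$ and $\p_2(\hat X)\le2$. In case $8^o$ this contradicts $s=1$. In
case $6^o$ we have $F=M_3$. The pencil $M_3+|5A|$ and the divisor $2M_4$ span a net
in $|8A|$, and by~\eqref{eq:kappa} their proper transforms have $\varphi\le2$.
After adding nonnegative multiples of $E$, these transforms lie in the single class
$8L+2E$. Hence $\p_2(\hat X)\ge3$, a contradiction.

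So $N=2$, we are in case $8^o$, and $F=M_2$. Let $x_2,x_3,x_4\in R$ be equations of
$M_2,M_3,M_4$. They are prime, so by Lemma~\ref{lem:ind}
\[
\omega:=d\log(x_3^2/x_2^3)\wedge d\log(x_4/x_2^2)\ne0.
\]
Since $M_2$ is contracted, the polar divisor of $\omega$ on $\hat X$ is at most
$\hat E+\hat M_3+\hat M_4$. From $-K_X\sim M_3+M_4$ we get
\[
-K_{\tilde X}\sim jE+\tilde M_3+\tilde M_4,\qquad
j=\hat q-\varphi(\tilde M_3)-s=2-\varphi(\tilde M_3).
\]
By~\eqref{eq:kappa} we have $\varphi(\tilde M_3)\le1$, so $j\ge1$. Thus $\omega$
gives a nonzero section of $\Omega^2(-K_{\hat X})$ on the smooth locus of $\hat X$.
This contradicts Lemma~\ref{lem:vf}.
\end{proof}

\begin{lemma}
\label{lem:eq5}
If $\hat q=5$, then $\hat X$ is of type $X_{10}$ and $\Clt{\hat X}=0$.
\end{lemma}

\begin{proof}
We know that $s\ge2$. The inequality in~\eqref{eq:main} gives $s\le2$, except for
the triple $(8,5,2)$ in case $6^o$, where it gives $s\le3$. There $e=2$ divides
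$30-7s$, so again $s=2$. Thus $\p_2(\hat X)\ge2$, and Proposition~\ref{prop:5}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}\ref{m6} and~\ref{m7}]
By Lemma~\ref{lem:ge5} and Table~\ref{tab:2}, cases $4^o$ and $5^o$ do not occur.
Hence every nonrational $\QQ$-Fano threefold of index $7$ has $\p_1=0$.

Let $q=6$. Then $e=m=1$, so $\hat E\qq A_{\hat X}$ and $\p_1(\hat X)>0$. By the
previous paragraph $\hat q\ne7$. So we are in case $2^o$ with $\hat q=5$.
Lemma~\ref{lem:eq5} and~\eqref{eq:F} give $F\sim A$, although $h(1)=0$. This
contradiction proves~\ref{m6}.

Let $q=7$. Then $\hat q\in\{5,6\}$ by Table~\ref{tab:2}, and $\hat q\ne6$
by~\ref{m6}. By Lemma~\ref{lem:eq5}, the threefold $\hat X$ is of type $X_{10}$.
This proves~\ref{m7}.
\end{proof}

\end{document}
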